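# Fusion Systems on a Sylow $p$-subgroup of a Group of Lie Type of Rank at Least 3

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $G$ be a finite simple group of Lie type of rank at least $3$ in characteristic $p\geq5$, and let $S\in\mathrm{Syl}_p(G)$. We show that every saturated fusion system on $S$ is realized by a subgroup of $\mathrm{Aut}(G)$.

## 1. Introduction

This paper extends the classification of saturated fusion systems on Sylow $p$-subgroups of groups of Lie type in characteristic $p$ from rank $2$ to all higher ranks, for $p\geq5$. Here rank means the rank of the BN-pair.

Van Beek treated $\mathrm G_2(p^n)$ and $\mathrm{PSU}_4(p^n)$ in [vB1]. He completed the rank $2$ case in [vB2], which also surveys the contributions of earlier authors. In higher rank, the results known to us concern individual groups over very small fields and mostly use a computer; see [PS], [vB3] and [Ga].

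Parker and Semeraro [PS, Conjecture 2] predict that, apart from $G=\mathrm{PSp}_4(p^n)$ and finitely many further exceptions, a system $\mathcal F$ with $O_p(\mathcal F)=1$ is realized by a group between $G$ and $\mathrm{Aut}(G)$. We prove this in rank at least $3$ for all $p\geq5$, with no exceptions. We also determine the systems with $O_p(\mathcal F)\ne1$.

**Main Theorem.** *Let $G$ be a finite simple group of Lie type of rank at least $3$ in characteristic $p\geq5$, and let $\mathcal F$ be a saturated fusion system on $S\in\mathrm{Syl}_p(G)$. Then $\mathcal F\cong\mathcal F_S(P)$ for some $P\le\mathrm{Aut}(G)$ with $S\in\mathrm{Syl}_p(P)$, where $O^{p'}(P)=O^{p'}(P_1)$ for a parabolic subgroup $P_1$ of $G$ (possibly $G$ itself). If $O_p(\mathcal F)=1$, then $G\le P$.*

Combining this with the main theorem of [vB2] gives the following.

**Corollary.** *Let $S$ be a Sylow $p$-subgroup of a simple group of Lie type of rank at least $2$ in characteristic $p\geq5$. If $S$ supports an exotic fusion system, then $S$ is isomorphic to a Sylow $p$-subgroup of $\mathrm{PSL}_3(7)$, $\mathrm G_2(7)$ or $\mathrm{PSp}_4(p^n)$.*

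The Main Theorem fails for both smaller primes. A Sylow $2$-subgroup of $\mathrm{PSL}_5(2)$ supports the fusion system of $\mathrm M_{24}$, and a Sylow $3$-subgroup of $\Omega_7(3)$ supports that of $\mathrm{Fi}_{22}$. We do not settle the conjecture for $p\in\{2,3\}$. The classification of finite simple groups enters through the list of groups with a strongly $p$-embedded subgroup. No computer calculations are used.

Sections 2 and 3 contain the facts we need about modules and about $S$. Section 4 studies essential subgroups which fail to contain an abelian normal subgroup, and proves a normality criterion valid on any $p$-group (Theorem 4.3). Sections 5–7 show that every essential subgroup is the unipotent radical of a minimal parabolic subgroup. Section 8 shows that a single automorphism of $S$ carries all the automizers to those in $G$. This replaces the amalgam arguments of [vB1] and the chamber systems of [On].

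Some ideas are borrowed. The role of the subgroup $Q$ below follows the theory of large subgroups in [MSS], carried over to fusion systems in [HS]. Configurations like that of Lemma 4.2 are familiar from the same theory. The extremal choice in Theorem 4.3 goes back to Goldschmidt [Go] and was used for fusion systems by Oliver [Ol].

We follow [AKO] for fusion systems and [GLS] for groups of Lie type. Maps act on the right. Throughout, $p\geq5$, both $q$ and $r$ are powers of $p$, and $\lambda$ generates $\mathbb F_p^\times$.

## 2. Preliminaries: Groups and Modules

Modules are finite $\mathbb F_p$-modules. An element $y$ is *quadratic* on $V$ if $[V,y,y]=0$, and *cubic* if $[V,y,y,y]=0$. It is *$p$-central* if it lies in the centre of a Sylow $p$-subgroup. We write $[V,X;k]$ for a $k$-fold commutator, and $\operatorname{gr}V$ for the direct sum of the composition factors of $V$. If $H$ is faithful on $V$, then its kernel on $\operatorname{gr}V$ is $O_p(H)$.

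**Theorem 2.1** (Hall–Higman [HH, Theorem B]). *If a $p$-soluble group $H$ is faithful on $V$, then every cubic element lies in $O_p(H)$.*

**Theorem 2.2** (Thompson [Th]; see [Ti], [Ch]). *Suppose that $K$ is faithful on $V$, is generated by quadratic elements, and has $O_p(K)=1$. Then $K$ is a central product of quasisimple groups of Lie type in characteristic $p$.*

This is usually stated for irreducible $V$. In general, $K$ is a subdirect product of the groups it induces on the composition factors, which gives the form above.

**Lemma 2.3.** *Let $L$ be $\mathrm{SL}_2(r)$ or $\mathrm{SU}_3(r)$, let $V$ be a non-trivial module, and let $y\in L$ have order $p$.*

1. *If $V$ is irreducible and $y$ is quadratic, then $V$ is natural and $y$ is $p$-central.*
2. *If $V$ is irreducible and $y$ is $p$-central and cubic but not quadratic, then $|\mathrm{End}_L(V)|\geq\sqrt r$. If moreover $L=\mathrm{SU}_3(r)$, then $|\mathrm{End}_L(V)|\geq r$ and all cubic elements of order $p$ are $p$-central.*
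3. *If $L=\mathrm{SL}_2(r)$ and $y$ is quadratic, then $V$ is a direct sum of natural and trivial modules.*

*Proof.* Parts (1) and (2) follow from Steinberg's tensor product theorem. In (2), an absolutely irreducible constituent is a twist of the symmetric square of the natural module, a twist of the adjoint module, or a tensor product of two twists of the natural module. Each is fixed by at most two field automorphisms, and on each a regular unipotent element of $\mathrm{SU}_3(r)$ has a Jordan block of size $5$.

In (3), the central involution splits off the trivial factors, so assume that there are none. Then $[V,y]=C_V(y)$ is an eigenspace of $\mathrm{diag}(\lambda,\lambda^{-1})$, and so is invariant under the diagonal torus. Hence a whole Sylow $p$-subgroup is quadratic. In that case the result is standard (see [vB1, Section 2]). ∎

**Lemma 2.4.** *Let $H$ have a strongly $p$-embedded subgroup. Let $P\in\mathrm{Syl}_p(H)$, $L=O^{p'}(H)$ and $N\trianglelefteq H$.*

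1. *If $N$ normalizes a non-trivial $p$-subgroup, then $N$ is a $p'$-group and $H/N$ has a strongly $p$-embedded subgroup.*
2. *If $p$ divides $|N|$, then $\Omega(Z(P))\le N$.*
3. *If some non-trivial element is quadratic on a faithful module, then $L\cong\mathrm{SL}_2(r)$ or $\mathrm{SU}_3(r)$.*
4. *If all elements of some non-cyclic elementary abelian $p$-subgroup are cubic on a faithful module, then $L\cong\mathrm{(P)SL}_2(r)$ or $\mathrm{(P)SU}_3(r)$.*

*Proof.* In (1), $N$ lies in the strongly $p$-embedded subgroup, and we apply the Frattini argument.

If $P$ is non-cyclic, then by [GL, (24-1)] and [GLS, Theorem 7.6.1] the group $L/O_{p'}(L)$ is one of the following:

- $\mathrm{PSL}_2(r)$, $\mathrm{PSU}_3(r)$ or $\mathrm{Alt}(2p)$;
- ${}^2\mathrm F_4(2)'$, $\mathrm{Fi}_{22}$, $\mathrm{McL}$ or $\mathrm{Sz}(32){:}5$, with $p=5$;
- $\mathrm J_4$, with $p=11$.

This gives (2), which is clear when $P$ is cyclic.

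In (3), the quadratic elements generate a normal subgroup $K$ with a strongly $p$-embedded subgroup. By Theorem 2.2 and Lemma 2.3, $K\cong\mathrm{SL}_2(r)$ or $\mathrm{SU}_3(r)$. If $P$ is non-cyclic, the list gives $K=L$. Otherwise $K\cong\mathrm{SL}_2(p)$ and $P=(P\cap K)\times C_P(K)$, so again $K=L$.

For (4), consider a listed group other than $\mathrm{PSL}_2(r)$ and $\mathrm{PSU}_3(r)$. Each of its non-cyclic elementary abelian $p$-subgroups has an element acting non-trivially on a $2$-subgroup. This is seen in $2^{p-1}{:}p$, $[2^9].5$, $2^{10}{:}\mathrm M_{22}$, $2^4{:}\mathrm{Alt}(7)$, $[2^{10}]{:}5$ and $2^{11}{:}\mathrm M_{24}$ respectively. Theorem 2.1 excludes these groups, and also shows that $O_{p'}(L)\le Z(L)$. ∎

**Lemma 2.5.** *Let $V=V_{-1}\oplus V_0\oplus V_1$, where $h$ acts on $V_j$ as $\lambda^j$. Let $n$ be a nilpotent endomorphism with $n^h=\lambda^2n$ which maps $V_{-1}$ bijectively to $V_1$. Then $V_0n=0$, and all Jordan blocks of $n$ on $V_{-1}\oplus V_1$ have even size. If $p\geq7$, then $n^2=0$.*

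*Proof.* Comparing eigenvalues gives $V_0n=0$ and $V_1n\le V_{-1}$, with $V_1n=0$ unless $p=5$. In a Jordan basis of $h$-eigenvectors for $V_{-1}\oplus V_1$, every string starts in $V_{-1}$ and ends in $V_1$. ∎

Let $\mathbb K$ be $\mathbb F_q$ or $\mathbb F_{q^2}$, with $\bar c=c^q$. Let $W$ be a $\mathbb K$-space with basis $w_1,\dots,w_n$, and let $\mathrm{UT}(W)$ be the unitriangular group of the flag $\langle w_1\rangle<\langle w_1,w_2\rangle<\cdots$. Put $u\cdot v=u\otimes\bar v+v\otimes\bar u$, and let $\mathrm{Her}(W)$ be the $\mathbb F_q$-span of these tensors. For $\mathbb K=\mathbb F_q$ this is the symmetric square. Its dual is $\mathrm{Her}(W^*)$.

**Lemma 2.6.** *Let $A=\mathrm{Her}(W)$.*

1. *If $y\in\mathrm{UT}(W)$ has order $p$ and its largest Jordan block on $W$ has size $d$, then its largest block on $A$ has size $\min(2d-1,p)$. In particular, no non-trivial element of $\mathrm{UT}(W)$ is quadratic on $A$.*
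2. *A non-trivial subgroup $R\le\mathrm{UT}(W)$ has $|[A,R,R]|=q$ if and only if it consists of transvections with a common centre.*

*Proof.* Part (1) is the Clebsch–Gordan formula if $2d-1\le p$. Otherwise, pass to a submodule of $W$ which is a block of size $(p+1)/2$. If $|[A,R,R]|=q$, then (1) shows that each $y\in R$ is quadratic on $W$. Now (2) follows from the identity $[v\cdot v,y,y]=2[v,y]\cdot[v,y]$ for such $y$. ∎

## 3. Sylow $p$-subgroups of Groups of Lie Type

Let $G$ and $S$ be as in the Main Theorem. Let $\Sigma$ be the relative root system, with simple roots $\alpha_1,\dots,\alpha_\ell$ in Bourbaki's numbering, highest root $\theta$ and root subgroups $X_\beta$. The cases which are not simply laced are as follows.

| $\Sigma$ | $G$ |
|---|---|
| $B_\ell$ | $\Omega_{2\ell+1}(q)$, $\mathrm P\Omega^-_{2\ell+2}(q)$ |
| $F_4$ | $\mathrm F_4(q)$, ${}^2\mathrm E_6(q)$ |
| $C_\ell$ | $\mathrm{PSp}_{2\ell}(q)$, $\mathrm{PSU}_{2\ell}(q)$ |
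| $BC_\ell$ | $\mathrm{PSU}_{2\ell+1}(q)$ |

Put $\mathbb K=\mathbb F_{q^2}$ if $G$ is twisted, and $\mathbb K=\mathbb F_q$ otherwise. Let $E_i$ and $Q_i$ be the unipotent radicals of the $i$th minimal and maximal parabolic subgroups respectively, and let $L_i=\langle X_{\pm\alpha_i}\rangle$.

Set $\gamma_i=2\alpha_i$ if this is a root, and $\gamma_i=\alpha_i$ otherwise. Call $i$ *long* if $\gamma_i$ has the length of $\theta$, and *short* otherwise. Let $h_i=\gamma_i^\vee(\lambda)\in L_i$.

**Theorem 3.1** (Gibbs [Gi], Levchuk [Le]). *We have $\mathrm{Aut}(S)=\Delta\rtimes\Gamma$, where $\Delta=C_{\mathrm{Aut}(S)}(S/\Phi(S))$ is a $p$-group and $\Gamma$ is generated by the diagonal, field and graph automorphisms of $G$.*

Let $Z=Z(S)=X_\theta$, and let $Q$ be the product of the $X_\beta$ with $\langle\beta,\theta^\vee\rangle>0$. Then $Q$ has exponent $p$ and order $q^{2m+1}$ for some $m\geq2$, and $Q'=C_S(Q)=Z$. Commutation makes $V:=Q/Z$ a symplectic $\mathbb F_q$-space, and $C_S(V)=Q$. Long root elements are quadratic on $V$, and all simple root elements are cubic on $V$.

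We identify $Q$ with its Lie algebra by the logarithm. Thus $Q$ is an $\mathbb F_q$-space on which $S$ acts linearly, and sum and product agree on commuting elements.

**Lemma 3.2.** *Suppose that $\Sigma$ is not of type $C$ or $BC$. There are abelian normal subgroups $\Lambda,\Lambda_1$ of $S$, both subspaces of $Q$ containing $Z$, such that:*

1. *$C_Q(\Lambda)=\Lambda$ and $\Lambda_1\not\le\Lambda$;*
2. *$R=\Lambda\cap\Lambda_1$ satisfies $|C_Q(R):R|>|R|$;*
3. *$S/Q$ is faithful on $\Lambda\Lambda_1/Z$. It is also faithful on $C_Q(\Lambda_1)/Z$ in types $B$ and $D$, and on $\Lambda/Z$ in the other types.*

*If moreover $\Sigma$ is not of type $A$, then $\dim[V,s]\geq3$ for all $s\in S\setminus Q$, $|Z_2(S)|=q^2$, and $C_S(Z_2(S))=E_i$ for the unique $i$ with $X_{\alpha_i}\le Q$.*

*Proof.* Note that $\dim C_Q(R)/R=2m+2-2\dim R$. In type $A$ take $\Lambda=Q_1$ and $\Lambda_1=Q_\ell$, so that $R=Z$.

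In types $B$ and $D$ we have $V=\mathbb F_q^2\otimes V'$, with $V'$ orthogonal of dimension $m\geq3$. Take $\Lambda=Q\cap Q_1$, so that $\Lambda/Z=v\otimes V'$ for some vector $v$. Take $\Lambda_1=X_{e_1+e_2}X_{e_1+e_3}X_{e_2+e_3}$, so that $\Lambda_1/Z=\mathbb F_q^2\otimes v'$ with $v'$ singular. Then $\dim R=2$. Part (3) holds because an orthogonal group in odd characteristic contains no transvections.

For exceptional groups, work in the absolute root system. Let $\alpha$ be the simple root occurring in $Q$, let $\alpha'$ be its neighbour, and let $\theta'$ be the highest root not involving $\alpha$. Let $\Lambda$ correspond to the roots with $\alpha'$-coefficient at least $2$, and $\Lambda_1$ to the roots $\beta\geq\theta'+\alpha$. In each case no two of these roots sum to a root. The only root of $\Lambda_1$ outside $\Lambda$ is $\theta'+\alpha$. For $F_4,E_6,E_7,E_8$ we obtain
$$(2m,\dim R)=(14,5),\ (20,6),\ (32,8),\ (56,12).$$
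A non-trivial kernel on $\Lambda/Z$ would contain $X_{\theta'}$. This is impossible, since $\theta-\alpha-\theta'$ is a root of $\Lambda$.

The closure of a non-trivial unipotent class of the Levi subgroup contains a long root element of one of its simple factors. For such elements $\dim[V,s]$ is $m$ or $4$ in types $B$ and $D$, and is $5,6,8,12$ in the exceptional types. The claims about $Z_2(S)$ are read off from $\Sigma$. ∎

**Lemma 3.3.** *If $G$ is not symplectic, then $Q$ is characteristic in every subgroup of $S$ containing it.*

*Proof.* Let $R$ be the image of $Q$ under an automorphism of such a subgroup. Then $Z(R)=Z$, and $Q$ and $R$ normalize each other. Put $D=Q\cap R$ and $D_0=[Q,R]Z\le D$. Then $R$ is quadratic on $V$, and $Q$ is quadratic on $R/Z$.

Fix a non-trivial homomorphism $\chi:Z\to\mathbb F_p$. Then $\chi[\,\cdot\,,\cdot\,]$ is non-degenerate on both $Q/Z$ and $R/Z$. As $C_{R/Z}(Q)=D/Z$, it pairs $R/D$ perfectly with $D_0/Z$. So there is a surjection $V\to R/D$, $v\mapsto\rho_v$, defined by $\chi[d,\rho_v]=\chi[d,v]$ for all $d\in D_0$. Consider
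$$\chi[u,\rho_v,w]=\chi[u,\rho_v,\rho_w]\qquad(u,v,w\in V).$$
If $y$ is a quadratic isometry, then $y-1$ is skew-adjoint. So the left side is symmetric in $u,w$, and the right side is symmetric in $v,w$. The expression is therefore totally symmetric, which gives
$$u(\rho_v-1)=v(\rho_u-1)\qquad(u,v\in V).$$

If $G$ is unitary, then $V$ is a hermitian $\mathbb K$-space, and this identity gives $\rho_{cu}-1=c(\rho_u-1)$ for all $c\in\mathbb K$. All these maps are skew-adjoint, so they vanish.

In the other cases, let $V_1\le V$ be $S$-invariant. For $v\in V_1$, the identity gives $[V,\rho_v]\le V_1$, so $\rho_v$ centralizes $V_1^\perp$. It also shows that if $\rho$ is trivial on $V_1$, then $R$ centralizes $V_1$. Apply these two remarks and Lemma 3.2(3) with $V_1=\Lambda/Z$; in types $B$ and $D$, first apply them with $V_1=\Lambda_1/Z$. We obtain $R\le Q$. ∎

Let $U$ be the normal closure in $S$ of the $X_{\alpha_i}$ with $i$ long. If $\Sigma$ is simply laced, then $U=S$. Otherwise $U$ is a unipotent radical and $S/U\cong\mathrm{UT}(W)$, where $\dim_{\mathbb K}W$ is $2$ in type $B$, $3$ in type $F$, and $\ell$ in types $C$ and $BC$.

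**Lemma 3.4.** *Suppose that $\Sigma$ is not simply laced. Then $U$ is characteristic in every subgroup of $S$ containing it, and $U$ has a characteristic section which is isomorphic to $\mathrm{Her}(W)$ as an $S/U$-module.*

*Proof.* In types $C$ and $BC$ we have $U=Q_\ell$ and $U'\le A:=Z(U)\cong\mathrm{Her}(W)$. Let $\phi$ be an automorphism of an overgroup of $U$. Then $A\phi$ is quadratic on $A$, so $A\phi\le U$ by Lemma 2.6. Hence $U$ is quadratic on $A\phi$. So $U\phi^{-1}$ is quadratic on $A$, and therefore equals $U$.

In types $B$ and $F$ we have $Q\le U$, so automorphisms of overgroups of $U$ act on $V$. In type $F$, the section $[V,U]/[V,U,U]$ is $\mathrm{Her}(W)$.

In type $B$, a non-trivial quadratic element $s$ on $\mathbb F_q^2\otimes V'$ acts on just one tensor factor. If it acts on the first, then $[V,s]=\Lambda/Z$ has dimension $m$. If it acts on the second, then $[V',s]$ is totally singular, so $\dim[V,s]\le2\ell-4<m$. Thus $\Lambda$ is characteristic in $U$. The middle factor of the series $[\Lambda/Z,U;k]$ is the natural module for $\Omega_3(q)$ or $\Omega_4^-(q)$, which is $\mathrm{Her}(W)$.

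In both types, Lemma 2.6 now shows that $U$ is generated by the elements of $S$ which are quadratic on $V$. This proves the first assertion. ∎

## 4. Fusion Systems

Until Corollary 4.4, $\mathcal F$ is a saturated fusion system on an arbitrary finite $p$-group $S$. For an essential subgroup $E$ we always write $T=N_S(E)$ and $Z_E=\Omega(Z(E))$, and we let $M$ be a model for $N_{\mathcal F}(E)$ [AKO, I.4.9]. Thus $M/E\cong\mathrm{Out}_{\mathcal F}(E)$.

We use the following standard facts without further comment.

- If $E$ normalizes $R\le S$ and $R\not\le E$, then $R\cap T\not\le E$.
- A subgroup $R$ which is characteristic in all its overgroups in $S$ is weakly closed, by the Alperin–Goldschmidt theorem [AKO, I.3.5]. If also $C_S(R)\le R\le E$ and $H=\mathrm{Out}_{\mathcal F}(R)$, then $M/E\cong N_H(E/R)/(E/R)$.
- A weakly closed subgroup contained in every essential subgroup is normal in $\mathcal F$. So is a subgroup with a central series of strongly closed subgroups [AKO, I.4.5, I.4.6].

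Suppose that some element of $T\setminus E$ is quadratic on all $M$-chief factors of $E$. By Lemma 2.4, $O^{p'}(M/E)\cong\mathrm{SL}_2(r)$ or $\mathrm{SU}_3(r)$. Let $T_0/E=Z(T/E)$. Choose $T_0\le L\le M$ with $L/E\cong\mathrm{SL}_2(r)$, and choose an involution $t\in L$. Set
$$C=C_E(t),\qquad Y=[E,t],\qquad V_E=[Z_E,t],\qquad L_0=O^p(C_L(t)),\qquad P_0=T\cap L_0.$$
The $L$-chief factors of $E$ are natural or trivial, so $L_0$ centralizes $C$. The Schur multiplier of $\mathrm{SL}_2(r)$ is trivial, so $L_0\cong\mathrm{SL}_2(r)$. Moreover $L=EL_0$, $E=YC$ and $Y\trianglelefteq L$.

Fix $g\in L_0\setminus N_{L_0}(P_0)$. Any two Sylow $p$-subgroups generate $O^{p'}(M)$, so
$$L\le\langle s,T^g\rangle\quad\text{for all }s\in T\setminus E.\tag{4.a}$$

**Lemma 4.1.** *In this situation, if $V_E\ne1$, then there is $x\in[V_E,P_0^g]$ with $C_S(x)=E$.*

*Proof.* The group $[V_E,P_0^g]=[Z_E,T_0^g]$ is non-trivial and $T^g$-invariant. Choose $x\neq1$ in it centralized by $T^g$, and apply (4.a). ∎

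This notation applies whenever an elementary abelian subgroup $A\trianglelefteq S$ is not contained in $E$, since $A\cap T$ is quadratic on $E$. In that case we also set
$$A_T=A\cap T\le T_0,\qquad B=A\cap E,\qquad X=B^g,\qquad D=B\cap X.$$
Note that $A_T/B=C_{A/B}(E)$, and that $B$, $X$ and $D$ are normal in $E$.

**Lemma 4.2.** *Let $a\in A_T\setminus B$.*

1. *We have $BX=YD$, $D\le C_C(Y)$ and $Y\cap D=Y'$. The module $BX/D\cong Y/Y'$ is a direct sum of natural $L_0$-modules. On it $a$ acts as an element of $P_0$, and $B/D$ is the fixed space of $P_0$. In particular, $B\cap Y$ does not depend on $A$.*
2. *The map $y\mapsto[a,y]$ induces an $E$-isomorphism $X/D\to B/D$.*
3. *We have $N_S(X)=E$ and $C_{A/D}(X)=B/D$.*
4. *If $V_E=1$, then $C_A(X)=D$. Otherwise, the element $x$ of Lemma 4.1 lies in $X$, and $[A,x]\cap D=1$.*

*Proof.* Write $a\in a_0cY$ with $a_0\in P_0$ and $c\in C$. By Dickson's theorem, $\langle a_0,a_0^g\rangle$ is perfect and contains $t$. Hence $t,c\in\langle a,a^g\rangle Y$.

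Let $N_1$ be an elementary abelian $L$-section of $E$ which is inverted by $t$. All its composition factors are natural and $a$ is quadratic, so counting dimensions gives
$$[N_1,a]=C_{N_1}(a),\qquad N_1=[N_1,a]\times[N_1,a^g].$$
Taking $N_1=Y/\Phi(Y)$ gives $Y\le BX$, so $BX=BY\trianglelefteq L$. Now $D$ is centralized by $a$, $a^g$ and $Y$, and hence by $t$. So $D\le C_C(Y)$ and $D\trianglelefteq L$.

Put $N=BX/D=[N,t]\times C_N(t)$. Taking $N_1=[N,t]$ shows that $B/D$ is the product of $[N,t,a]$ and a subgroup of $C_N(t)$. This subgroup is centralized by $g$, so it lies in $X/D$ and is trivial. Thus $N=YD/D\cong Y/Y'$. Part (2) follows, because $[a,E]\le B$ acts trivially on $N$.

Identify $X/D$ with $B/D$ by (2). Then $a$ and $a^g$ act on $N$ as $\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $\left(\begin{smallmatrix}1&0\\\kappa&1\end{smallmatrix}\right)$, for an invertible endomorphism $\kappa$. So $c$ acts as an element of $\mathrm{SL}_2(\mathbb F_p[\kappa])$ commuting with both matrices. Such an element is a scalar with square $1$. Hence $c$ acts trivially, and $a$ acts as $a_0$. Lemma 2.3(3) completes (1).

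The first claim in (3) follows from (4.a). The preimage of $C_{A/D}(X)$ is $E$-invariant, and meets $A_T$ in $B$ by (2). This gives the second claim.

If $C_A(X)>D$, then $[Z(BX),t]$ is a non-trivial normal subgroup of $L$ inverted by $t$, so $V_E\neq1$. Finally, if $V_E\ne1$, then $x\in X$ by (1). We have $[A,x]\cong A/B$ as $E$-modules, so $C_{[A,x]}(E)=[A_T,x]\le V_E$. As $V_E\cap D=1$, we get $[A,x]\cap D=1$. ∎

**Theorem 4.3.** *Let $A$ be a weakly closed elementary abelian subgroup of $S$. If $\mathrm{Aut}_{\mathcal F}(A)$ preserves a non-degenerate alternating form on $A$, then $A\trianglelefteq\mathcal F$.*

*Proof.* Suppose not. Then there is a morphism $\phi:X_1\to A$ with $X_1\not\le A$. Choose it so that $D_1=X_1\cap A$ is as large as possible. As $A$ is weakly closed, we may assume that $D_1$ is fully centralized. The inverse of $\phi|_{D_1}$ then extends to $A$, so we may assume that $\phi$ is the identity on $D_1$. Replace $\mathcal F$ by $C_{\mathcal F}(D_1)$. Now $D_1$ is central in $\mathcal F$, and:

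> $(*)$ If an $\mathcal F$-conjugate of a subgroup of $A$ meets $A$ in more than $|D_1|$ elements, then it lies in $A$.

Choose an essential subgroup $E\not\geq A$ with $B=A\cap E$ as large as possible. By $(*)$, $D=D_1$.

Let $v\in A\setminus B$ with $[v,X]\le B$. We claim that $[v,X]D=B$. Otherwise $X\cap X^v>D$, and $(*)$ gives $X^{vg^{-1}}\le A\cap E=B$. Then $X^v=X$ and $[v,X]\le D$, contrary to Lemma 4.2(3).

Set $A_1=B$ and $A_{i+1}/A_i=C_{A/A_i}(X)$, and let $d\geq2$ be minimal with $A_d=A$. By the claim,
$$[v,X;d-1]D=B\quad\text{for all }v\in A\setminus A_{d-1}.\tag{4.b}$$

Decompose the automorphism of $A_TE$ induced by $t$ using the Alperin–Goldschmidt theorem. By induction and the choice of $E$, every subgroup occurring in the decomposition contains $A$. So $t$ extends to an $\mathcal F$-automorphism of $AE$, which we may take to have $2$-power order. It centralizes $D$ and inverts $X/D$ and $B/D$. Hence it acts on $A_i/A_{i-1}$ as $(-1)^i$.

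Let $n$ be maximal with $I:=[A,X;n]\ne1$. By (4.b), $n\in\{d-1,d\}$ and $[A,X;d]=[B,X]$. It follows that $I^\perp=\{v:[v,X;n]=1\}$ contains $A_{d-1}$. Choose a $t$-eigenvector $v\notin I^\perp$. Its eigenvalue is $(-1)^d$.

If $n=d$, then $I\le D$ is centralized by $t$, so $d$ is even. If $n=d-1$, then $I$ is an image of $(A/A_{d-1})\otimes(X/D)^{\otimes n}$. So $t$ inverts $I$, which shows that $d$ is odd and $I\cap D=1$. In both cases $n$ is even, and (4.b) gives $[v,X;n]=I$.

As $X$ is abelian and $n$ is maximal, for $x_1,\dots,x_n\in X$ we have
$$\langle[v,x_1,\dots,x_n],v\rangle=(-1)^n\langle v,[v,x_1,\dots,x_n]\rangle.$$
The form is alternating and $n$ is even, so both sides vanish. Thus $v\in I^\perp$, a contradiction. ∎

From now on $G$, $S$ and $\mathcal F$ are as in the Main Theorem, and $E$ is an essential subgroup.

**Corollary 4.4.** *Suppose that $G$ is not symplectic and $Q\not\le E$. Then $C_M(Z)$ normalizes $(Q\cap T)E$. Moreover $C_S(Z_E)=E$, and $M/C_M(Z_E)$ has a strongly $p$-embedded subgroup.*

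*Proof.* By Lemma 3.3 and Theorem 4.3, $V$ is normal in $C_{\mathcal F}(Z)/Z$. Hence $Q\trianglelefteq C_{\mathcal F}(Z)$, which gives the first claim. For the others, apply Lemma 2.4(1) to $C_M(Z_E)/E$. ∎

## 5. Essential Subgroups Attached to Short Roots

**Proposition 5.1.** *Let $n=\dim W\geq2$ and $A=\mathrm{Her}(W)$. Let $H\le\mathrm{GL}_{\mathbb F_p}(A)$ have $P=\mathrm{UT}(W)$ as a Sylow $p$-subgroup. Suppose that $R\le P$, that $N_P(R)$ is Sylow in $N_H(R)$, and that $\bar N=N_H(R)/R$ has a strongly $p$-embedded subgroup. Then $R$ is defined by the vanishing of one superdiagonal entry, and $O^{p'}(\bar N)\cong\mathrm{(P)SL}_2(\mathbb K)$.*

*Proof.* Let $f$ be the last coordinate function on $W$. Let $J_1$ be the group of transvections with centre $\mathbb Kw_1$, and $J_2$ the group of those with axis $\ker f$. Duality interchanges their roles. By Lemma 2.6(2), both are weakly closed in $P$.

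Suppose that $J_1\le R$. Then $n\geq3$ and $N_H(R)\le N_H(J_1)$. Let $O$ be the kernel of $N_H(J_1)$ on $A/[A,J_1]\cong\mathrm{Her}(W/\mathbb Kw_1)$. Then $O/J_1$ is a $p'$-group. As $P$ is generated by cubic elements, it centralizes $O/J_1$ by Theorem 2.1. The result now follows by induction, using Lemma 2.4(1). So we may assume that neither of the groups $P_i:=N_{J_i}(R)$ lies in $R$. Composition factors below are taken for $N_H(R)$.

*Step 1: no $y\in P_i\setminus R$ is quadratic on $\operatorname{gr}A$.* By duality, take $i=1$. If $y$ is quadratic, then Lemma 2.4(3) applies. Let $h\in N_H(R)$ have order $p-1$ and map to $\mathrm{diag}(\lambda,\lambda^{-1})$ in a subgroup $\mathrm{SL}_2(p)$, chosen so that $y^h\equiv y^{\lambda^2}$ modulo $R$. Then $h$ normalizes $N_P(R)$.

The $\langle h\rangle$-conjugates of $P_1$ are normal in $N_P(R)$, and each consists of transvections with a common centre. Any two of them either have the same centre or intersect trivially. So they generate an elementary abelian group. The component $y_0$ of $y$ in the $\lambda^2$-eigenspace of $h$ on this group is congruent to $y$ modulo $R$. By Lemma 2.5, the largest Jordan block of $\log y_0$ on $A$ has even size. This contradicts Lemma 2.6(1).

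*Step 2: $R\cap J_1=R\cap J_2=1$.* Choose $y_i\in P_i\setminus R$ which is central in $N_P(R)/R$. Since $[A,y_1,y_1]=\mathbb F_q\,w_1\cdot w_1\le C_A(R)$, the element $y_1$ is quadratic on $A_1=\operatorname{gr}(A/C_A(R))$.

We claim that $y_2$ is also quadratic on $A_1$. If $p$ divides $|C_{\bar N}(A_1)|$, this follows from Lemma 2.4(2). Otherwise $y_1$ centralizes $C_{\bar N}(A_1)$ by Theorem 2.1, and the claim follows from Lemmas 2.4(1),(3) and 2.3(1).

By Step 1, there is now $\xi\in C_A(R)$ with $[\xi,y_2,y_2]\ne0$. This means that $(f\otimes\bar f)(\xi)\neq0$. So $(1\otimes\bar f)(\xi)$ is an $R$-fixed vector outside $\ker f$, and $R\cap J_2=1$. Dually, $R$ fixes a functional which is non-zero on $w_1$, and $R\cap J_1=1$.

*Step 3: $n=2$.* Suppose that $n\geq3$. By Step 2, both $W/\mathbb Kw_1$ and $\ker f$ are decomposable $\mathbb KR$-modules. Hence $|P_i|\geq|\mathbb K|^2$. If $1\ne y\in P_2$ has centre $\mathbb Ku$, then $[\xi,y,y]$ is a non-zero multiple of $u\cdot u$. So $P_2\cap P_1R\le J_1\cap J_2$, and $|N_P(R)/R|\geq q^3$.

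By Lemma 2.4(4), $O^{p'}(\bar N)$ is $\mathrm{(P)SL}_2(r)$ or $\mathrm{(P)SU}_3(r)$. Take an irreducible constituent of $\operatorname{gr}A$ for this group on which $y_1$ is not quadratic. Its endomorphism field has order at most $|[A,y_1,y_1]|=q$. Now apply Lemma 2.3(2). In the linear case we get $r\le q^2$, a contradiction. In the unitary case we get $r\le q$. But $P_1$ consists of cubic elements, so $q^2\le|P_1|\le r$, again a contradiction.

Thus $n=2$ and $R=1$. If $|\mathbb K|>p$, apply Lemma 2.4(4). If $|\mathbb K|=p$, then by Step 1 $O^{p'}(H)$ is an irreducible subgroup of $\mathrm{SL}_3(p)$ with Sylow $p$-subgroups of order $p$. It is therefore $\Omega_3(p)$ by [Bl]. ∎

**Proposition 5.2.** *If $U\le E$, then $E=E_i$ with $i$ short, and $O^{p'}(M/E)\cong\mathrm{(P)SL}_2(\mathbb K)$.*

*Proof.* The group $\mathrm{Out}_{\mathcal F}(U)$ acts on the section in Lemma 3.4, and the kernel is a $p'$-group. Simple root elements are cubic on $U/\Phi(U)$, so $S/U$ centralizes this kernel by Theorem 2.1. Apply Lemma 2.4(1) and Proposition 5.1. ∎

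## 6. Essential Subgroups for Symplectic and Unitary Groups

In this section $\Sigma$ has type $C$ or $BC$. Put $A=Z(U)=\mathrm{Her}(W)$ and $W^-=[W,S]=\langle w_1,\dots,w_{\ell-1}\rangle$. Jordan blocks on $A$ are counted over $\mathbb F_q$. We begin with two calculations in $S$.

**Lemma 6.1.**

1. *Suppose that $x\in S$ has one Jordan block on $W$ and only one non-trivial block on $A$. Then $G=\mathrm{PSp}_6(q)$, and the blocks on $A$ have sizes $5$ and $1$. Each non-trivial element of $Z(S/A)$ acts non-trivially on $C_A(x)$, and has a preimage $c\in S$ with $[c,x]\in C_A(x)$.*
2. *Let $G$ be symplectic. Suppose that $R\le S$ is abelian, contains $W^-\cdot W^-$, and induces on $W$ the full group of transvections with axis $W^-$. Then $R\le Q_{\ell-1}$ and $R\trianglelefteq E_\ell$.*

*Proof.* (1) The tensor square of a block of size $3$ and the symmetric square of a block of size $4$ each have two non-trivial blocks. This leaves only $\mathrm{PSp}_6(q)$. Here $C_A(x)$ is spanned by $w_1\cdot w_1$ and an element of $[A,S]$ with non-zero $w_1\cdot w_3$-coefficient. Also $[A,x]+C_A(x)=[A,S]$. Any preimage $c$ of an element of $Z(S/A)$ has $[c,x]\in A\cap S'=[A,S]$, so it can be adjusted by an element of $A$ as required.

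(2) We have $R\le Q_{\ell-1}X_{\alpha_\ell}$ and $Z(Q_{\ell-1})=W^-\cdot W^-$. Moreover $Q_{\ell-1}/Z(Q_{\ell-1})=W^-\otimes\langle v_1,v_2\rangle$. On this space each non-trivial element of $X_{\alpha_\ell}$ has fixed space $W^-\otimes v_1$, which is the image of $A\cap Q_{\ell-1}$. As $|RA/A|>q$, we have $R\cap Q_{\ell-1}\not\le A$. Since $R$ is abelian, this forces $R\le Q_{\ell-1}$.

Elements $u\otimes v_2+u_1\otimes v_1$ and $u'\otimes v_2+u_1'\otimes v_1$ commute exactly when $u\cdot u_1'=u_1\cdot u'$. As $\dim W^-\geq2$, unique factorization shows that the image of $R$ is $W^-\otimes(v_2+\mu v_1)$ for some scalar $\mu$. This subspace is $E_\ell$-invariant. ∎

**Lemma 6.2.** *If $A\le E$, then $U\le E$.*

*Proof.* In type $C$ we have $U=A$. In type $BC$ we have $|U/A|=q^{2\ell}$, and for $u\in U\setminus A$ the group $C_U(u)$ is elementary abelian of order $q|A|$.

Suppose that $R:=U\cap E<U$. The argument of Lemma 3.4 shows that $R\trianglelefteq M$. The group $U\cap T$ centralizes $E/R$, $R/A$ and $A$, so $A$ is not normal in $M$. Hence $Z(R)>A$, and so $R$ is abelian with $|R/A|\le q$.

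Now $U\cap T$ is quadratic on all chief factors, and $Y\le R$. Thus $V_E\neq1$. Let $x$ be as in Lemma 4.1. Then $K=[U,x]\le A$ is $E$-isomorphic to $U/R$, so $|K|>q$ and $C_K(E)=[U\cap T,x]\le V_E$.

The group $A\cap A^g\trianglelefteq E$ is centralized by $U\cap T$ and $(U\cap T)^g$. So it meets $V_E$ trivially, and hence meets $K$ trivially. This is impossible, since it has index at most $q$ in $A$. ∎

Now suppose that $A\not\le E$, and use the notation of Lemma 4.2. If $B$ is an $\mathbb F_q$-subspace, then so is $A_T$, and $q\le|A_T/B|\le r\le|B/D|$. If $O^{p'}(M/E)\cong\mathrm{SU}_3(r)$, then even $r^2\le|B/D|$. This proves the following.

> (6.a) If $B$ is a subspace and $|B/D|=q$, then $T=A_TE$, $|T/E|=q$, and $E$ centralizes $BX/D$.

**Lemma 6.3.** *If $A\not\le E$, then $V_E=1$.*

*Proof.* Suppose not, and let $x$ be as in Lemma 4.1. Put $K=[A,x]$, $W_1=C_W(x)$ and $W_0=W_1\cap[W,x]$. Then $B=C_A(x)$ and $K\cap D=1$.

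Choose a non-zero $E$-fixed vector $w=[w',x]\in W_0$, and put $a=w\cdot w'$. Since $[a,x]=w\cdot w$ is non-zero and $E$-fixed, we have $a\in A_T\setminus B$. Now
$$\{[a,y]:y\in X\}=\{w\cdot[w',y]:y\in X\}\subseteq w\cdot W_1\le W_0\cdot W_1\le K\cap B.$$
The first set has $|B/D|\geq|K\cap B|$ elements, so equality holds throughout. Hence
$$W_0=\mathbb Kw,\qquad W_1=\mathbb Kw+\{[w',y]:y\in X\},\qquad B=(w\cdot W_1)\times D.$$
Also $[B,X]\le K\cap D=1$, so $Y'=1$ and $B\cap Y=w\cdot W_1$. As $W_0=\mathbb Kw$, the element $x$ has exactly one non-trivial block on $W$.

Suppose that this block has size at least $3$. Choosing $w'\in[W,x]$ gives $W_1=W_0$. So $|K\cap B|=q$, and Lemma 6.1(1) applies. Here $B=Z\times D$ is $2$-dimensional, so $[D,E]\le D\cap Z=1$. Thus $E=C_S(\langle x\rangle B)$, and $T$ centralizes $B$ by (6.a). But the elements $c$ of Lemma 6.1(1) normalize $\langle x\rangle B$, so they lie in $T$. They do not centralize $B$, a contradiction.

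Hence $x$ is a transvection. The hyperplane $W_1$ lies in $[W,S]$, so $W_1=W^-$. If $G$ is unitary, take $\epsilon\ne0$ with $\bar\epsilon=-\epsilon$. Then $(\epsilon w)\cdot w'$ lies in $B$ but is not centralized by $X$, a contradiction.

So $G$ is symplectic and $B=W^-\cdot W^-$. As above, $w_1\cdot w'\in A_T\setminus B$. Therefore $w_1\cdot W^-=[w_1\cdot w',X]\le B\cap Y=w\cdot W^-$. This forces $w\in\langle w_1\rangle$, so $xA\in Z(S/A)$.

By Lemma 6.1(2), $Q\le E_\ell$ normalizes $BX$. Thus $[x,Q]\le B\cap Q=w_1\cdot W^-\le[A,x]$, which gives $Q\le C_S(x)A=EA$. So $Q$ normalizes $D$. As $C_S(Q)=Z$ and $D\cap Z=1$, we get $D=1$. But then $W^-\cdot W^-=w_1\cdot W^-$, contrary to $\ell\geq3$. ∎

**Proposition 6.4.** *If $G$ is symplectic and $A\not\le E$, then $E=E_\ell$ and $O^{p'}(M/E)\cong\mathrm{SL}_2(q)$.*

*Proof.* By Lemmas 6.3 and 4.2, $D=C_A(X)$ and $B/D=C_{A/D}(X)$. Put $W_1=C_W(X)$ and $W_2/W_1=C_{W/W_1}(X)$. Then $W_1\cdot W_1\le D$ and $W_1\cdot W_2\le B$.

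Choose $w\in W_2\setminus W_1$ with $[w,E]\le W_1$. Then $(w\cdot W_1)\cap D=1$ and $w\cdot w\in A_T\setminus B$. By Lemma 4.2(2), $B=(w\cdot W_1)\times D$, and $y\mapsto[w,y]$ is a bijection $X/D\to W_1$.

Let $w'\in W_2$ and $0\neq u\in W_1$. There is $u'\in W_1$ with $u\cdot w'-u'\cdot w\in D$. That is, $u\cdot[w',y]=u'\cdot[w,y]$ for all $y\in X$. It follows that $u'=\mu u$ for a scalar $\mu$: this is trivial if $\dim W_1=1$, and follows from unique factorization otherwise. So $w'-\mu w\in W_1$. Hence $W_2=W_1+\langle w\rangle$.

If $W_2=W$, then $W_1=[W,X]=W^-$. Lemma 6.1(2) gives $BX=Q_{\ell-1}$ and $E_\ell\le N_S(X)=E$. As $B=A\cap E_\ell$, we obtain $E=E_\ell$, with automizer as stated.

Suppose instead that $W_2<W$. Pick $v\notin W_2$ with $[v,X]\le W_2$, and write $[v,y]\equiv\varphi(y)w$ modulo $W_1$. As $X$ is abelian, $\varphi(y)[w,y']=\varphi(y')[w,y]$ for all $y,y'\in X$. So $\dim W_1=1$, and (6.a) applies.

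Let $x\in X\setminus D$. Then $C_W(x)$ is $X$-invariant and meets $W_2$ in $W_1$, so $x$ has one block on $W$. Likewise, $C_{A/D}(x)$ is $E$-invariant and meets $A_T/D$ in $B/D$, so $x$ has one block on $A/D$. By Lemma 6.1(1), $\ell=3$ and $D=C_A(x)$.

The group $C_{S/A}(x)$ has order $q^2$, and non-trivial elements of $Z(S/A)$ do not centralize $D$. Hence $C_S(\langle x\rangle D)=X$. So the elements $c$ of Lemma 6.1(1) lie in $N_S(X)=E$. Therefore $EA/A=C_{S/A}(x)$, and
$$|E|=q^5,\qquad E\cap E_1=E\cap E_2<E.$$
Call an essential subgroup arising in this way *small*. By Proposition 5.2 and the above, every essential subgroup is small or is one of $E_1,E_2,E_3$.

Suppose that $E_3$ is essential and contains $E$. Then $T\le E_3$. The group $O^{p'}(\mathrm{Aut}_{\mathcal F}(E_3))$ normalizes $Q_2=E_1\cap E_3$. It acts on $E_3/\Phi(E_3)$ with one natural $\mathrm{SL}_2(q)$-summand and trivial complement, and the fixed space of $S$ is the image of $E_2\cap E_3$. So it contains some $\phi$ with $x\phi\in E_2\setminus E_1$. Then $E\phi$ is normalized by $T\phi$, so it is essential of order $q^5$. But it is not small, a contradiction.

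Thus no essential subgroup properly contains a small one. Choose $h\in L_0$ normalizing $P_0$ and acting on $X/D$ as $\lambda^{-1}$. By the Alperin–Goldschmidt theorem, its action on $T$ extends to $S$. It normalizes $E_1$ and $E_2$ by Theorem 3.1, and $X$ covers both $S/E_1$ and $S/E_2$. So $h$ acts as $\lambda^{-2}$ on $(S/A)'=Z(S/A)$. But $Z(S/A)\cong E/BX$ is centralized by $h$. This contradiction shows that $W_2=W$. ∎

## 7. Essential Subgroups in the Remaining Cases

Put $Q_E=Q\cap E$ and $Q_T=Q\cap T$.

**Lemma 7.1.** *Suppose that $\Sigma$ is not of type $C$ or $BC$, and that $Q\not\le E$. Then $Q\le T$ and $[Z_E,Q,Q]=1$.*

*Proof.* If $\Lambda\Lambda_1\le E$, then $Z_E\le Q$ by Lemma 3.2(3). So $Q$ normalizes $Z_E$ and $E=C_S(Z_E)$, and we are done.

Otherwise, choose $A\in\{\Lambda,\Lambda_1\}$ with $A\not\le E$, and use the notation of Section 4. By Corollary 4.4, $Z\not\le C$. So $V_E\ne1$, and we take $x$ as in Lemma 4.1. Then $Q_E=C_Q(x)$ is a subspace. So is $Q_T$, because $Q_T/Q_E=C_{Q/Q_E}(E)$. Similarly $A_T/B$ is a non-zero $\mathbb F_q$-space, so $q\le r$. An element $u\in Q_T\setminus T_0$ would give $r^2\le|[Z_E,u,u]|\le q$. Hence $Q_T\le T_0$.

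Put $Y_+=B\cap Y\le Q$ and $C_0=C_C(Y)\trianglelefteq L$. Then $YC_0/C_0\cong Y/Y'$ and $Z\le V_EC_0$. Since $[Q,A]\le Z$, passing to the quotient by $V_EC_0$ gives
$$Q\cap YC_0\le V_EY_+C_0.\tag{7.a}$$

If $Q\cap Y>Y_+$, then (7.a) provides $x'\in(V_E\cap Q)\setminus Y_+$. As $C_{T_0}(x')=E$, we see that $Q_E=C_Q(x')$, which has codimension $1$. So $Q=Q_T\le T_0$, and $Q$ is quadratic on $Z_E$ by Lemma 2.3(3). We therefore assume that $Q\cap Y=Y_+$, and derive a contradiction.

Now $Q_T$ centralizes $Y/Y_+$. By Lemma 4.2(2), an element of $E$ centralizing $Y/Y_+$ centralizes $Y/Y'$. An element $c\in C$ centralizing $Y/Y'$ lies in $C_0$, by the three subgroups lemma applied to $Y$, $t$ and $c$. Hence $Q_T\le P_0YC_0$ and $Q_E\le YC_0$.

The commutator of an element of $Q$ with a subspace of $Q$ is $1$ or $Z$, and $Z\not\le C_0$. Put $D_1=Q\cap C_0$ and $R_1=Y_+D_1$. It follows that $Q_E$ is abelian, and that
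$$C_{Q_E}(u)=R_1\quad\text{for all }u\in Q_T\setminus Q_E.\tag{7.b}$$

Let $\xi$ be the linear map $x-1$ on $Q$, and let $K=Q\xi\cong Q/Q_E$. Then $C_K(E)=[Q_T,x]\le V_E$, so $K\cap D_1=1$. The preimage of $C_V(x)$ normalizes $\langle x\rangle Z$, so it lies between $Q_E$ and $Q_T$. Since $[V,x]=C_V(x)^\perp$, we conclude that $K$ centralizes $Q_E$ and that $R_1\le KZ$. In particular $|D_1|\le q$.

*Case 1: $K\le Q_E$.* As $\dim K+\dim Q_E=2m+1$, the space $Q_E/Z$ is maximal isotropic. So $|R_1|=q^m$ by (7.b). The duality between $Q/Q_E$ and $Q_E/Z$ gives $[Q_E,E]Z=C_{Q_E}(Q_T)=R_1$. By (7.a), $Y_+\le[Y_+,E]ZC_0$, and hence $Y_+\le ZC_0$. Thus $R_1=ZD_1$, so $m=2$ and $\Sigma=A_3$.

Since $x\notin Q$, it centralizes neither $\Lambda$ nor $\Lambda_1$. By Lemma 4.2(1), $Y_+\le\Lambda\cap\Lambda_1=Z$. Then $Z\le K$, so $D_1=1$ and $m=1$, a contradiction.

*Case 2: $K\not\le Q_E$.* Every $E$-invariant subspace $I\not\le Q_E$ contains some $u\in Q_T\setminus Q_E$. It then contains the elements $u^y-u=[u,y]$ for $y\in Y$, and these cover $Y_+/Y'$.

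Take $I=K$. Then (7.b) gives $Q_E=R_1\le KZ$. Also $Y'=[K\cap Y_+,Y]\le K\cap Y'=1$. So every such $I$ contains $Y_+$, and
$$K\cap Q_E=Y_+,\qquad Q_E=Y_+Z.$$

Let $N_i=\ker\xi^i$, and let $I\geq Z$ be an $E$-invariant subspace with $I\not\le N_i$. We claim that $N_i\le I$. This has just been shown for $i=1$. For $i>1$ we have $I\xi^{i-1}\not\le Q_E$, so $I\xi^{i-1}\geq Y_+\geq N_i\xi^{i-1}$. By induction, $N_i\le I+N_{i-1}=I$.

So each $N_i$ is comparable with each of $\Lambda$, $\Lambda_1$ and $C_Q(\Lambda_1)$. But $\Lambda$ is incomparable with the other two. Hence each $N_i$ either lies in $R=\Lambda\cap\Lambda_1$ or contains $\Lambda C_Q(\Lambda_1)=C_Q(R)$. As $N_1$ is abelian, $N_1\le R$. Taking $i$ maximal with $N_i\le R$, we get
$$|C_Q(R):R|\le|N_{i+1}/N_i|\le|N_1|\le|R|.$$
This contradicts Lemma 3.2(2). ∎

**Proposition 7.2.** *Under the hypotheses of Lemma 7.1, $E=E_i$ for some $i$ with $X_{\alpha_i}\le Q$, and $O^{p'}(M/E)\cong\mathrm{SL}_2(q)$.*

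*Proof.* By Lemma 7.1, $[Z_E,Q]\le Z$, so $Z_E\le Q$. Apply Lemma 2.4(3) to $M/C_M(Z_E)$. As $Q_E=C_Q(Z_E)$ is a subspace, $q\le|Q/Q_E|\le r$. Since $|[Z_E,Q]|\le q$, the group $O^{p'}(M)$ induces $\mathrm{SL}_2(q)$ on $Z_E$, and $V_1:=[Z_E,O^{p'}(M)]$ is a natural module.

Write $V_1=Z\times Z^g$ with $g\in O^{p'}(M)$. Then $|Q/Q_E|=q$, $Z(Q_E)=V_1$, $Q_E'=Z$ and $E=C_S(V_1)$. The group $C_M(E/V_1)$ normalizes $Q_E$, and hence $Z$. Therefore
$$[E,y]\not\le V_1\quad\text{for all }y\in T\setminus E.\tag{7.c}$$
In particular $Z_2(S)\le E$.

Suppose that $\Sigma$ is not of type $A$, and let $u\in Z_2(S)$. Then $[Q_E,u^g]\le Z^g$, so $\dim[V,u^g]\le2$. By Lemma 3.2, $u^g\in Q$. Hence $[Q_E,u^g]\le Z\cap Z^g=1$, and $u\in V_1$. Thus $V_1=Z_2(S)$ and $E=E_i$.

In type $A$, suppose first that neither $\Lambda$ nor $\Lambda_1$ lies in $E$. Then Lemma 4.2(1) gives $B\cap Y\le Z$. So $Y=V_1$, contrary to (7.c) applied to $P_0$.

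By symmetry, we may therefore take $\Lambda_1\le E$ and $A=\Lambda\not\le E$. Then $[D,\Lambda_1]\le D\cap Z=1$, so $D\le Z$ and hence $D=1$. By Lemma 4.2(2), $B\le[\Lambda,S]$, and equality holds by comparing orders. So $Q_E=[\Lambda,S]\Lambda_1$ and $E=C_S(Z(Q_E))=E_1$.

Finally, $[E,Q,Q]\le Z\le\Phi(E)$, so Lemma 2.4(3) gives the automizer. ∎

**Proposition 7.3.** *Suppose that $G$ is not symplectic, $Q\le E$ and $U\not\le E$. Then $E=E_i$ with $i$ long, and $O^{p'}(M/E)\cong\mathrm{SL}_2(q)$ or $\mathrm{SU}_3(q)$.*

*Proof.* We first show that $E\trianglelefteq S$. The group $H=\mathrm{Out}_{\mathcal F}(Q)$ is faithful on $V$. Put $\bar H=H/O_p(H)$, and let $K\trianglelefteq\bar H$ be generated by the elements which are quadratic on $\operatorname{gr}V$. Theorem 2.2 applies to $K$. Conjugates of long root elements generate $U$, or $Z(U)$ in type $BC$. So $\bar S\cap K\not\le\bar E$, using Lemma 6.2 in type $BC$.

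The group $\bar S$ is generated by cubic elements. By Theorem 2.1 it is normal in the soluble group $N_K(\bar S\cap K)\bar S$. So it centralizes the Cartan quotient $N_K(\bar S\cap K)/(\bar S\cap K)$. It therefore normalizes each component of $K$ and induces no field automorphisms. As $p\geq5$, it induces inner automorphisms, and $\bar S=(\bar S\cap K)\times C_{\bar S}(K)$.

The projection $R_1$ of $\bar E$ to $K$ is normalized by $N_{\bar H}(\bar E)$, and $\bar E=O_p(N_{\bar H}(\bar E))$. Hence $\bar E=R_1\times R_2$ with $R_2\le C_{\bar S}(K)$, and $R_1$ is radical in $K$. By the Borel–Tits theorem, $R_1$ is a standard unipotent radical, so it is normal in $\bar S$. The image of $N_K(R_1)$ in $M/E$ is normal, has order divisible by $p$, and centralizes $N_{C_{\bar S}(K)}(R_2)/R_2$. By Lemma 2.4(1), $R_2=C_{\bar S}(K)$. Thus $E\trianglelefteq S$.

Now take composition factors of $V$ for $M$. By Lemma 2.4(3), $O^{p'}(M/E)\cong\mathrm{SL}_2(r)$ or $\mathrm{SU}_3(r)$. Lift the element $\mathrm{diag}(\lambda,\lambda^{-1})$ of a standard $\mathrm{SL}_2(p)$ to an automorphism $h$ of $S$ of order $p-1$. It centralizes $Z$, and acts as $\lambda^2$ on $Z(S/E)$ and as $\lambda$ on $(S/E)/Z(S/E)$. Its eigenvalues on $V$ lie in $\{1,\lambda^{\pm1}\}$.

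Conjugating $\mathcal F$ by an element of $\Delta$ affects neither the hypotheses nor the conclusion. So, by the Schur–Zassenhaus theorem, we may assume that $h\in\Gamma$.

Choose a long $i$ and an element $x\in X_{\gamma_i}\setminus E$. Let $n$ be the component of $x-1\in\mathrm{End}(V)$ in the $\lambda^2$-eigenspace of $h$. It acts as $x-1$ on $\operatorname{gr}V$, so Lemma 2.5 applies. We have $n=\sum_{j\in J}n_j$, where $J$ is the $h$-orbit of $i$ and $1+n_j$ is a non-trivial element of $X_{\gamma_j}$.

If $p=5$, then $|J|\le2$ and $n^3=0$. So Lemma 2.5 gives $n^2=0$ for every $p$. Consequently $h$ acts as $\lambda$, $1$ and $\lambda^{-1}$ on $Vn$, $\ker n/Vn$ and $V/\ker n$ respectively.

Two nodes of $J$ can be adjacent only in type $A$, and then $n^2\ne0$. So the roots $\gamma_j$ with $j\in J$ are orthogonal, and $n_jn_k=0$. Hence no root of $V$ pairs non-trivially with two of them, and $Vn=\bigoplus_jVn_j$. As $h$ is scalar on $Vn$ and permutes these summands transitively, $J=\{i\}$.

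Now $hh_i^{-1}$ is unipotent on $V$ and trivial on $Z$, so it is a $p$-element of $\mathrm{Aut}(S)$. It lies in the $p'$-group $C_\Gamma(Z)$, so $h=h_i$.

For $j\ne i$, the eigenvalue of $h_i$ on $X_{\alpha_j}$ is $1$ or $\lambda^{-1}$. Neither occurs on $S/E$, so $X_{\alpha_j}\le E$. Therefore $E_i\le E$. Finally, $E$ is the stability group in $S$ of the chain of $\mathbb F_q$-subspaces $[V,E;k]$. Each $x'\in X_{\gamma_i}$ has $x'-1\in\mathbb F_q(x-1)$, so $E\cap X_{\gamma_i}=1$. Thus $E=E_i$. ∎

**Theorem 7.4.** *Every essential subgroup of $\mathcal F$ is one of the $E_i$. For such a subgroup, $O^{p'}(\mathrm{Out}_{\mathcal F}(E_i))$ is quasisimple with central quotient $L_i/Z(L_i)$.*

*Proof.* By Proposition 5.2, we may assume that $U\not\le E$. Symplectic groups are covered by Proposition 6.4. For unitary groups, Lemmas 6.2 and 6.3 show that $L_0$ centralizes $Z$, so $Q\le E$ by Corollary 4.4. Propositions 7.2 and 7.3 now cover all remaining cases. ∎

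## 8. Fusion Systems on a Sylow $p$-subgroup of $G$

Fix $i$ and put $E=E_i$. The *weight* of a root $\beta$ is $\langle\beta,\gamma_i^\vee\rangle\in[-2,2]$. Its *level* is the sum of its coefficients other than that of $\alpha_i$.

By [ABS], the lower central series $E_{(k)}$ of $E$ is the filtration by level. So the associated graded Lie ring $\mathfrak n=\bigoplus_k\mathfrak n_k$ is the sum of the root spaces $\mathfrak g_\beta$ of positive level, and it is generated by $\mathfrak n_1=E/\Phi(E)$.

**Lemma 8.1.** *Suppose that $\mathfrak n$ has a non-zero derivation $\delta$ which raises weights by $4$. Then $\Sigma=B_3$ and $i=3$. On $\mathfrak n_1$, the derivation is an $\mathbb F_q$-linear map $\mathfrak g_{\alpha_2}\to\mathfrak g_{\theta-\alpha_2}$, extended by zero.*

*Proof.* The map $\delta$ kills all root spaces of weight greater than $-2$. So $\mathfrak n_1$ contains a root $\alpha$ of weight $-2$, which must be a long simple root joined to $\alpha_i$ by a double bond. Taking homogeneous components, we may assume that $0\ne\mathfrak g_\alpha\delta\le\mathfrak g_\beta$, where $\beta$ has weight $2$.

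Let $\epsilon$ be a root of $\mathfrak n$ such that $\mathfrak g_\epsilon\delta=0$ and $\alpha+\epsilon\notin\Sigma$. Applying $\delta$ to $[\mathfrak g_\alpha,\mathfrak g_\epsilon]=0$ shows that $\beta+\epsilon\notin\Sigma$. This excludes the cases in the following table.

| $\Sigma$ | $\alpha$ | $\beta$ | $\epsilon$ |
|---|---|---|---|
| $C_\ell$ | $2e_\ell$ | $2e_{\ell-1}$ | $e_{\ell-2}-e_{\ell-1}$ |
| $F_4$ | $0100$ | $0120$ or $1120$ | $0001$ |
| $F_4$ | $0100$ | $1242$ | $1100$ |
| $B_\ell$, $\ell\geq4$ | $e_{\ell-1}-e_\ell$ | $e_k+e_\ell$ with $k\le\ell-2$ | $e_j-e_\ell$ with $j\le\ell-2$, $j\ne k$ |

Next let $\Sigma=B_\ell$ and $\beta=e_{\ell-1}+e_\ell$. For $u\in\mathfrak g_\alpha$ and $v\in\mathfrak g_{e_1-e_{\ell-1}}$, applying $\delta$ to $[v,u,u]=0$ gives $2[v,u,u\delta]=0$. Hence $u\delta=0$, a contradiction.

Only $\Sigma=B_3$ with $\beta=\theta-\alpha_2$ remains. Here the relation $[u\delta,u']+[u,u'\delta]=0$ for $u,u'\in\mathfrak g_\alpha$ gives $\mathbb F_q$-linearity. ∎

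**Proposition 8.2.** *Suppose that $\mathrm{Aut}_{\mathcal F}(S)=\mathrm{Inn}(S)K$ with $K\le\Gamma$, and that $E=E_i$ is essential. Then $O^{p'}(\mathrm{Aut}_{\mathcal F}(E))=\mathrm{Aut}_{EL_i}(E)$, except possibly when $(p,\Sigma,i)=(5,B_3,3)$. In that case, equality holds after conjugating $\mathcal F$ by an element of $\Delta$.*

*Proof.* Fix $1\ne x\in X_{\gamma_i}$. By Theorem 7.4, there are homomorphisms
$$\rho:\mathrm{SL}_2(p)\to O^{p'}(\mathrm{Out}_{\mathcal F}(E)),\qquad\rho_0:\mathrm{SL}_2(p)\to\mathrm{Out}_{EL_i}(E)$$
which send the standard unipotent element to $x$. We choose $\rho_0$ to send the standard diagonal element to $h_i$, and we let $h$ be the image of that element under $\rho$. Each target group is generated by $\mathrm{Out}_S(E)$ and the image of $\mathrm{SL}_2(p)$. So it suffices to arrange that $\rho=\rho_0$.

Write $L(j)$ for the simple $\mathrm{SL}_2(p)$-module of dimension $j+1$. On a non-simple indecomposable module, an element of order $p$ has a Jordan block of size at least $p-1$. As $x$ is cubic on $\mathfrak n$, both $\rho$ and $\rho_0$ make each $\mathfrak n_k$ a direct sum of modules $L(j)$ with $j\le2$. Each therefore defines a grading of $\mathfrak n$ by integer weights.

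Tensor products of two such modules are direct sums of modules $L(j)$ with $j\le4\le p-1$. So both gradings respect the Lie bracket. Both also split the weight filtration of the nilpotent map $x-1$, which depends only on $x$.

*Step 1: we may assume that $h=h_i$.* Extend $h$ to $\tilde h\in\mathrm{Aut}_{\mathcal F}(S)$. Then $\tilde hh_i^{-1}$ is trivial on the factors of the weight filtration of $\mathfrak n_1$, and on $S/E\Phi(S)$. By Theorem 3.1, it permutes the simple root spaces of $S/\Phi(S)$. Hence it centralizes each of them, and so lies in $\Delta$.

It follows that $h_i\in K$ and $\tilde h\in h_i\mathrm{Inn}(S)$. After conjugating $\rho$ by an element of $\mathrm{Out}_S(E)$, we have $h=h_i$. So $\rho$ and $\rho_0$ agree on a Borel subgroup $B_0$ of $\mathrm{SL}_2(p)$.

*Step 2: $\rho$ and $\rho_0$ agree on $\mathfrak n$.* The two gradings split the same filtration and agree modulo $p-1$. So they coincide if $p\geq7$. If $p=5$, they differ by a level-preserving Lie automorphism $1+\delta$, where $\delta$ raises weights by $4$. Then $\delta$ is a derivation, and it is zero by Lemma 8.1. The action of $\mathrm{SL}_2(p)$ is determined by $x$ and the grading, so the two actions agree.

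*Step 3: $\rho=\rho_0$.* Let $O_k$ be the image in $\mathrm{Out}(E)$ of $C_{\mathrm{Aut}(E)}(E/E_{(k+1)})$. By Step 2, $\rho\equiv\rho_0$ modulo $O_1$. Suppose that they agree modulo $O_k$.

Their difference is then a cocycle with values in $O_k/O_{k+1}$. This module is a section of the module of degree $k$ derivations of $\mathfrak n$, which embeds in $\mathrm{Hom}(\mathfrak n_1,\mathfrak n_{k+1})$. So it is a direct sum of modules $L(j)$ with $j\le4$. The cocycle vanishes on $B_0$, which contains a Sylow $p$-subgroup. It is therefore the coboundary of a $B_0$-fixed vector.

Non-zero $B_0$-fixed vectors occur only in $L(0)$ and $L(p-1)$. So the cocycle is zero, unless $p=5$ and it is the coboundary of a derivation $\delta$ raising weights by $4$. By Lemma 8.1, this requires $\Sigma=B_3$, $i=3$ and $k=1$.

In that case $\delta$ defines a symplectic transvection of $V$ with centre $Z_2(S)/Z$. This transvection commutes with $S/Q$, and with $h_3$ because $\lambda^4=1$. It gives an automorphism of $Q=V\oplus Z$, which we extend to $S$ by the identity on the complement $X_{\alpha_1}X_{\alpha_3}$. The result is an element of $\Delta$ which centralizes $x$ and $h_3$ and induces $\delta$ in $O_1/O_2$. Conjugating $\mathcal F$ by it or by its inverse removes the cocycle.

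Induction on $k$ now gives $\rho=\rho_0$. ∎

*Proof of the Main Theorem.* By Theorem 3.1 and the Schur–Zassenhaus theorem, we may assume that $\mathrm{Aut}_{\mathcal F}(S)=\mathrm{Inn}(S)K$ for a $p'$-group $K\le\Gamma$. By Theorem 7.4, the essential subgroups are the $E_i$ with $i$ in some set $J$.

Suppose that the exceptional case of Proposition 8.2 occurs. First conjugate $\mathcal F$ as described there. Then $\mathrm{Aut}_{\mathcal F}(S)\le\Delta_0\Gamma$, where $\Delta_0$ is the stabilizer in $\Delta$ of $\mathrm{Aut}_{E_3L_3}(E_3)$. A further conjugation by an element of $\Delta_0$ restores the condition $K\le\Gamma$. So in all cases we may assume that
$$O^{p'}(\mathrm{Aut}_{\mathcal F}(E_i))=\mathrm{Aut}_{E_iL_i}(E_i)\quad\text{for all }i\in J.$$

The group $K$ permutes the essential subgroups, so it normalizes $P_J=\langle S,L_i:i\in J\rangle$. This is $O^{p'}$ of a parabolic subgroup of $G$. Put $P=P_JK\le\mathrm{Aut}(G)$. Then $S\in\mathrm{Syl}_p(P)$.

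Let $\tau$ lie in the standard Cartan subgroup of $L_i$, where $i\in J$. Its restriction to $E_i$ extends to an element of $\mathrm{Aut}_{\mathcal F}(S)$. This extension agrees with $\tau$ modulo $Z(E_i)\le\Phi(S)$, so $\tau\in K$. Hence $\mathrm{Aut}_P(S)=\mathrm{Aut}_{\mathcal F}(S)$.

By the Alperin–Goldschmidt theorem and the Frattini argument, both $\mathcal F$ and $\mathcal F_S(P)$ are generated by this group together with the groups $\mathrm{Aut}_{E_iL_i}(E_i)$ for $i\in J$. Thus $\mathcal F=\mathcal F_S(P)$. If $J\neq\{1,\dots,\ell\}$, then $1\ne O_p(P)\le O_p(\mathcal F)$. Otherwise $G\le P$. ∎
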